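\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\newcommand{\m}{\mathfrak m}
\newcommand{\Jac}{\mathcal J}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\word}[1]{\langle #1\rangle}

\title{Generic Potentials on Almost All Quivers Are Calabi--Yau}
\author{Claude}
\date{Autonomous unpublished manuscript}

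\begin{document}

\begin{abstract}
For almost every finite $2$-acyclic quiver, we prove that a generic potential
has a $3$-Calabi--Yau completed Jacobian algebra on each nontrivial strongly
connected component, and we compute its Hilbert series. The same holds for
every strongly connected quiver with large and comparable arrow
multiplicities. The proof rests on a combinatorial criterion for the Ginzburg
dg algebra of a nonhomogeneous potential to be concentrated in degree zero. For
vertex-transitive quivers in characteristic zero, a different argument shows
that the generic Jacobian algebra is either finite-dimensional and
self-injective or $3$-Calabi--Yau. The second case always occurs in valency at
least three.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Derksen, Weyman and Zelevinsky attached a completed Jacobian algebra
$\Jac(Q,W)$ to a quiver with potential $(Q,W)$ \cite{DWZ}. They showed that a
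sufficiently general potential on a $2$-acyclic quiver is
\emph{non-degenerate}, so that it can be mutated indefinitely. The Jacobian
algebra is the zeroth cohomology of Ginzburg's dg algebra $\Gamma(Q,W)$
\cite{Ginzburg}.

Two situations are especially well behaved. If $\Jac(Q,W)$ is
finite-dimensional, Amiot's construction gives a Hom-finite $2$-Calabi--Yau
category \cite{Amiot}. If $\Gamma(Q,W)$ has no cohomology in negative degrees,
we call $W$ a \emph{Calabi--Yau potential}. In that case $\Jac(Q,W)$ is an
infinite-dimensional $3$-Calabi--Yau algebra, and mutation is realized by
ordinary tilting modules \cite{IyamaReiten,KellerYang}.

Schr\"oer asked whether the first situation can be reached on every
$2$-acyclic quiver by a non-degenerate potential
\cite[Question~4.55]{Schroer}. Chang and Tang answered this in the negative
\cite{ChangTang}. By a Golod--Shafarevich argument, they proved that all
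Jacobian algebras are infinite-dimensional on $d$-regular quivers with
$d\geq4$, and on the circulant quivers $Q_{3,9}$ and $Q_{2,n}$, $n\geq10$. Their
inequality does not describe these algebras, which leaves the following
problem.

\begin{question}\label{question}
What is the structure of the Jacobian algebra of a generic potential when it is
not finite-dimensional? Which behaviour is typical?
\end{question}

We show that the Calabi--Yau situation is the typical one. Call a potential
\emph{generic} if its coefficients, one for each cycle up to rotation, are
algebraically independent over the prime field. Since each cycle lies in one
strongly connected component, it is natural to treat the components separately.
For $n,N\geq1$, let $\mathcal Q(n,N)$ be the set of $2$-acyclic quivers on
$\{1,\ldots,n\}$ with at most $N$ arrows between any two vertices.

\begin{theorem}\label{theorem:almost-all}
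As $n+N\to\infty$, the proportion of quivers in $\mathcal Q(n,N)$ with the
following property tends to $1$: on each strongly connected component with more
than one vertex, every generic potential, over any field, is Calabi--Yau.
\end{theorem}

This covers simply-laced quivers with many vertices, as well as quivers of
fixed rank with many arrows. In the second regime the condition can be made
explicit, and the shape of the quiver is unrestricted.

\begin{theorem}\label{theorem:thick}
Let $Q$ be a strongly connected $2$-acyclic quiver with $n\geq3$ vertices. Let
$m$ and $M$ be its smallest and largest nonzero arrow multiplicities. If
\[
m^2\geq8n^2M,
\]
then every generic potential on $Q$ is Calabi--Yau.
\end{theorem}

The exponent $2$ is optimal, because the oriented triangle with multiplicities
$(m,m,m^2)$ is a mutation of an acyclic quiver. In both theorems we also
construct a potential with coefficients $0$ and $1$ that is Calabi--Yau over
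every field, and we obtain an exact Hilbert series; see
Theorem~\ref{theorem:criterion}.

For quivers with enough symmetry, Question~\ref{question} can be answered with
no largeness assumption.

\begin{theorem}\label{theorem:transitive}
Let $Q$ be a $2$-acyclic quiver whose automorphism group is transitive on the
vertices. Let $W$ be a generic potential over an algebraically closed field of
characteristic zero. Then either
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.2em]
\item $\Jac(Q,W)$ is finite-dimensional and self-injective, or
\item $W$ is Calabi--Yau.
\end{enumerate}
If at least three arrows leave each vertex, then \textup{(ii)} holds.
\end{theorem}

In particular, (ii) holds for the explicit counterexamples of
\cite{ChangTang}: the triangle with fourfold arrows, $Q_{3,9}$, and $Q_{2,n}$
for $n\geq10$. The bound three is sharp, since the Markov quiver has a
Jacobi-finite potential \cite{Ladkani}. Over $\mathbb C$, generic potentials
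can be chosen non-degenerate. Hence all three theorems produce non-degenerate
Calabi--Yau potentials.

The best known Calabi--Yau potentials come from geometry, for instance from
McKay quivers and dimer models \cite{Ginzburg,Broomhead}. The work closest to
ours is Bocklandt's \cite{Bocklandt}. He proved that, among homogeneous
potentials of a fixed degree, either none or almost all are Calabi--Yau. He also
used Gr\"obner bases to find such potentials on particular quivers. Gaddis and
Rogalski studied the graded problem on small quivers \cite{GaddisRogalski}, and
Iyudu and Shkarin studied one-vertex potentials and their completions
\cite{IyuduShkarin}. We follow Bocklandt in combining one explicit example with
semicontinuity, and our monomial computation is a case of Anick's resolution
\cite{Anick}.

The additional difficulty is that a generic potential contains all cycles, so
we are not free to choose its leading part. That part may have more syzygies
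than a Calabi--Yau potential allows. We weight the arrows using the coherent
cyclic orders of Bessy and Thomass\'e \cite{BessyThomasse}. We then enlarge the
Ginzburg algebra so that each surplus syzygy becomes a relation of higher
weight. Theorem~\ref{theorem:transitive} has a different proof, based on
deformations of modules. It is analogous to results on pro-$p$ completions of
Poincar\'e duality groups of dimension three \cite{KochloukovaZalesskii}.

Section~\ref{sec:preliminaries} contains the conventions and two lemmas on
complexes. Section~\ref{sec:criterion} establishes the criterion, and
Section~\ref{sec:consequences} deduces Theorems~\ref{theorem:almost-all}
and~\ref{theorem:thick} from it. Section~\ref{sec:transitive} proves
Theorem~\ref{theorem:transitive}.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Completed path algebras and potentials}

Throughout, $K$ is a field and $Q=(Q_0,Q_1,s,t)$ is a finite quiver without
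loops or $2$-cycles. Paths are written from left to right, so that
$a=e_{s(a)}ae_{t(a)}$. Modules are right modules. A \emph{cycle} is a closed
path of positive length, not necessarily simple. Every cycle has length at
least $3$.

Let $\widehat{KQ}$ be the completed path algebra and $\m$ its arrow ideal. We
also write $\m$ for the image of this ideal in a quotient. A \emph{potential}
is a formal sum $W=\sum_c\lambda_cc$ over the cycles up to rotation. Its cyclic
derivatives are defined by $\partial_ac=\sum_{c=pap'}p'p$. The algebra
$\Jac(Q,W)$ is the quotient of $\widehat{KQ}$ by the closed ideal generated by
all $\partial_aW$. These spaces are linearly compact, so continuous linear maps
between them have closed images.

By \cite[Corollary~7.4]{DWZ}, a complex potential is non-degenerate if its
coefficients avoid the zeros of a certain countable family of nonzero
polynomials. These polynomials are defined over a countable subfield of
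$\mathbb C$. Coefficients that are algebraically independent over this subfield
give a potential that is both generic and non-degenerate.

\subsection{Ginzburg algebras}

Add to $Q$ an arrow $a^*:t(a)\to s(a)$ of degree $-1$ for each $a\in Q_1$, and
a loop $\theta_i$ of degree $-2$ at each vertex $i$. Given a vertex $i$ and a
set $E\subseteq Q_1$ of arrows incident with it, put
\begin{align*}
\mu_E&=\sum_{a\in E,\ s(a)=i}aa^*-\sum_{a\in E,\ t(a)=i}a^*a,\\
\nu_E(W)&=\sum_{a\in E,\ s(a)=i}a\,\partial_aW
 -\sum_{a\in E,\ t(a)=i}(\partial_aW)\,a.
\end{align*}
The vertex $i$ will always be clear from the context. For a cycle $c$,
\begin{equation}\label{eq:rotation}
\nu_E(c)=\sum_{c'}\bigl(\mathbf 1_E(\text{first arrow of }c')
-\mathbf 1_E(\text{last arrow of }c')\bigr)\,c',
\end{equation}
where $c'$ runs, with multiplicity, over the rotations of $c$ based at $i$.

The \emph{Ginzburg algebra} $\Gamma(Q,W)$ is the degreewise completed path
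algebra of the enlarged quiver, with differential
\[
da=0,\qquad da^*=\partial_aW,\qquad d\theta_i=\mu_{E(i)}.
\]
Here $E(i)$ is the set of all arrows of $Q$ incident with $i$. Thus
$d\mu_E=\nu_E(W)$ and $H^0\Gamma(Q,W)=\Jac(Q,W)$. The dg algebra $\Gamma(Q,W)$
is bimodule $3$-Calabi--Yau in the topological sense
\cite{Ginzburg,Keller,KellerYang}. Therefore so is $\Jac(Q,W)$ whenever
$H^p\Gamma(Q,W)=0$ for all $p<0$.

\subsection{Two lemmas on complexes}

\begin{lemma}\label{lemma:stabilization}
Let $A$ be a dg path algebra, completed or not, and let $\mu\in e_iAe_i$ have
degree $-1$. Form $A'$ by adjoining loops $\rho$ and $\tau$ at $i$, of degrees
$-1$ and $-2$, with
\[
d\rho=d\mu,\qquad d\tau=\mu-\rho.
\]
Then $A\to A'$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Replace the generator $\rho$ by $\mu-\rho$. This element and $\tau$ span a
contractible complex $U$. The complex $A'$ is the sum of $A$ and the (completed)
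tensor products $Ae_i\otimes U\otimes e_iAe_i\otimes\cdots\otimes U\otimes
e_iA$. Each of the latter is contractible.
\end{proof}

\begin{lemma}\label{lemma:filtered}
Let $C$ be a complex in nonpositive degrees. Suppose that each term is a
product of weight spaces, indexed by a fixed discrete set of nonnegative
numbers, and that $d$ does not lower weights. If the associated graded complex
$\gr C$ has no negative cohomology, then neither does $C$, and
$\gr H^0(C)=H^0(\gr C)$.
\end{lemma}

\begin{proof}
Let $u$ have negative degree. If its lowest term is a cocycle in $\gr C$, we can
subtract a coboundary from $u$ so as to raise its lowest weight. When $du=0$,
this process converges and shows that $u$ is a coboundary. When $du\neq0$, it
stops, and then the lowest term of $du$ is a coboundary in $\gr C$.
\end{proof}

\section{A Calabi--Yau criterion for generic potentials}\label{sec:criterion}

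\subsection{Weightings and sectors}

Let $w:Q_1\to\mathbb Q_{>0}$ be constant on parallel arrows, and extend it
additively to paths. Suppose that every cycle has weight at least $1$, and that
every arrow lies on a cycle of weight exactly $1$. Cycles of weight $1$ will be
called \emph{short}.

The \emph{link} of a vertex $i$ is a graph whose nodes are the arrows incident
with $i$. An outgoing arrow $a$ is joined to an incoming arrow $b$ if some short
cycle based at $i$ begins with $a$ and ends with $b$. The connected components
of the link are the \emph{sectors} at $i$. We call $w$ a \emph{weighting} if, in
addition, either all cycles have integer weight or every vertex has only one
sector.

The next lemma is a form of the existence of coherent cyclic orders
\cite{BessyThomasse}.

\begin{lemma}\label{lemma:weighting}
Every strongly connected quiver with an arrow has a weighting.
\end{lemma}

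\begin{proof}
We may identify parallel arrows. Consider the functions $v:Q_1\to\mathbb Z$ with
$v(c)\geq1$ for all simple cycles $c$, and choose one that minimizes
$\sum_cv(c)$. Each arrow $a$ lies on a cycle with $v(c)=1$, since otherwise
$v(a)$ could be decreased.

Let $n=|Q_0|$. Simple cycles have length at most $n$, so no cycle is negative
for the length function $v-1/n$. Let $\phi(i)$ be the distance from a fixed
vertex to $i$ for this length function. Then
$w(a)=v(a)+\phi(s(a))-\phi(t(a))$ is at least $1/n$, and $w$ agrees with $v$ on
cycles.
\end{proof}

Fix a weighting, and write $W_k$ for the part of $W$ of weight $k$. By
\eqref{eq:rotation},
\begin{equation}\label{eq:sector}
\nu_\Lambda(W_1)=0\qquad\text{for every sector }\Lambda.
\end{equation}
Thus the derivatives of $W_1$ satisfy one syzygy for each sector, while the
Ginzburg algebra accounts for only one at each vertex. For example, if two
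oriented triangles meet in a single vertex, that vertex has two sectors.

\subsection{Markings}

At each vertex choose one sector, and call it \emph{principal}. Given a
partition $Q_1=Z\sqcup X\sqcup Y$, call the arrows in $Z$ \emph{markers}. A path
is \emph{plain} if it consists of a marker followed by one or more arrows
of $Y$.

\begin{definition}
A \emph{marking} consists of such a partition and the following data.
\begin{enumerate}[label=\textup{(M\arabic*)},leftmargin=3em]
\item For each $z\in Z$, a short cycle $b_z=z\,x_z\,p_z\,y_z$, where $x_z\in X$,
$y_z\in Y$, and $p_z$ is a possibly trivial path of arrows in $Y$. The maps
$z\mapsto x_z$ and $z\mapsto y_z$ must be injective.
\item For each arrow $a$ that is neither a marker nor one of the $y_z$, a plain
path $r_a$ such that $r_aa$ is a short cycle. These arrows $a$ are called
\emph{ordinary}.
\item For each sector $\Lambda$ at a vertex $i$, a tree whose nodes are the
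markers in $\Lambda$ that leave $i$. This set $Z_\Lambda$ of markers must be
nonempty. For each edge $\varepsilon$ of the tree, with ends $z,z'$ in some
order, we are given a plain short cycle $c_\varepsilon$ that begins with $z$ and
ends with $y_{z'}$.
\item For each non-principal sector $\Lambda$ at $i$, a plain cycle $c_\Lambda$
of weight $2$ based at $i$. Its first arrow lies in $\Lambda$, and its last
arrow lies in the principal sector at $i$.
\end{enumerate}
These data are subject to one condition.
\begin{enumerate}[label=\textup{(M\arabic*)},leftmargin=3em,start=5]
\item The paths $r_a$, $c_\varepsilon$, $c_\Lambda$ are pairwise distinct, and
none is an initial subpath of another.
\end{enumerate}
\end{definition}

A marking determines the potential
\[
W^\sharp=\sum_zb_z+\sum_ar_aa+\sum_\varepsilon c_\varepsilon
+\sum_\Lambda c_\Lambda.
\]
Filter $\Jac(Q,W)$ by weight, and define matrices by
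\[
H_W(q)_{ij}=\sum_k\dim_K\bigl(\gr^ke_i\Jac(Q,W)e_j\bigr)q^k,
\qquad
A(q)_{ij}=\sum_{a:i\to j}q^{w(a)}.
\]
Let $\Delta$ be the diagonal matrix whose $i$-th entry is the number of sectors
at $i$.

\begin{theorem}\label{theorem:criterion}
Suppose that $Q$ has a weighting and a marking. Let $W$ be either $W^\sharp$ or
a generic potential, over any field. Then $W$ is Calabi--Yau, and
\begin{equation}\label{eq:hilbert}
H_W(q)=\bigl(\mathbf I-A(q)+qA(q^{-1})^{\top}
-q\Delta+q^2(\Delta-\mathbf I)\bigr)^{-1}.
\end{equation}
\end{theorem}

We prove this by two successive degenerations. The first replaces the Ginzburg
algebra by a graded dg algebra $G(W)$. The second replaces $G(W^\sharp)$ by a
monomial one.

\subsection{The graded model}

Let $W$ be any potential. For each non-principal sector $\Lambda$, apply
Lemma~\ref{lemma:stabilization} to $\mu_\Lambda\in\Gamma(Q,W)$. This adjoins
generators with
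\[
d\rho_\Lambda=\nu_\Lambda(W),\qquad d\tau_\Lambda=\mu_\Lambda-\rho_\Lambda.
\]
Extend the weights by
\[
w(a^*)=1-w(a),\qquad w(\theta_i)=w(\tau_\Lambda)=1,\qquad w(\rho_\Lambda)=2.
\]
All generators have positive weight, so the weight spaces are
finite-dimensional. If a non-principal sector exists, all cycles have integer
weight. Then \eqref{eq:sector} shows that $\nu_\Lambda(W)$ has weight at least
$2$. Hence $d$ does not lower weights.

Let $G(W)$ be the associated graded dg algebra. For the principal sector at $i$,
define a generator $\tau$ as $\theta_i$ minus the sum of the $\tau_\Lambda$
already attached to $i$. Then $G(W)$ is a path algebra whose generators of
negative degree satisfy
\begin{equation}\label{eq:graded}
\begin{aligned}
da^*&=\partial_aW_1&&(a\in Q_1),\\
d\rho_\Lambda&=\nu_\Lambda(W_2)&&(\Lambda\text{ non-principal}),\\
d\tau_\Lambda&=\mu_\Lambda&&(\Lambda\text{ any sector}).
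\end{aligned}
\end{equation}

\begin{proposition}\label{proposition:monomial}
Over every field, $G(W^\sharp)$ has no negative cohomology.
\end{proposition}

\begin{proof}
Write $W=W^\sharp$.

\emph{Step 1: one generator of degree $-2$ for each marker.}
Fix a sector $\Lambda$ at $i$. For $z\in Z_\Lambda$, put
\[
E_z=\{z,y_z\}\cup\{a\text{ ordinary}\mid r_a\text{ begins with }z\}.
\]
These are disjoint subsets of $\Lambda$. The remaining arrows of $\Lambda$ are
the outgoing non-markers and the incoming markers.

Deleting an edge $\varepsilon$ splits the tree on $Z_\Lambda$ into two parts.
Let $T_\varepsilon$ be the part that contains the first arrow of
$c_\varepsilon$, and put $E_\varepsilon=\bigcup_{z\in T_\varepsilon}E_z$. By
Lemma~\ref{lemma:stabilization}, we may adjoin generators of weight $1$ with
\[
d\rho_\varepsilon=\nu_{E_\varepsilon}(W_1),\qquad
d\tau_\varepsilon=\mu_{E_\varepsilon}-\rho_\varepsilon.
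\]
The indicator functions of $Z_\Lambda$ and of the sets $T_\varepsilon$ form a
basis of $\mathbb Z^{Z_\Lambda}$. Indeed, a function on a tree is specified by
one value and by its differences along the edges. An invertible linear
substitution therefore replaces $\tau_\Lambda$ and the $\tau_\varepsilon$ by
generators $\tau_z$, $z\in Z_\Lambda$, with
\begin{equation}\label{eq:tau}
d\tau_z=zz^*-y_z^*y_z+R_z.
\end{equation}
Here $R_z$ is a linear combination of elements $\rho_\varepsilon$, elements
$aa^*$ with $a\notin Z$, and elements $a^*a$ with $a$ ordinary or a marker. We
do this for every sector.

\emph{Step 2: leading terms.}
Assign to each generator $g$ a path $\word g$ of $Q$, with the same endpoints
and weight. Put $\word a=a$ for $a\in Q_1$, and
\begin{gather*}
\word{z^*}=x_zp_zy_z,\qquad \word{y_z^*}=zx_zp_z,\qquad
\word{a^*}=r_a\quad(a\text{ ordinary}),\\
\word{\rho_\varepsilon}=c_\varepsilon,\qquad
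\word{\rho_\Lambda}=c_\Lambda,\qquad \word{\tau_z}=b_z.
\end{gather*}
Extend this multiplicatively to monomials $u$. The \emph{pattern} of $u$ is the
word in $Z,X,Y$ that lists the classes of the arrows of $\word u$. Order
patterns lexicographically, with $Z>X>Y$. We claim that
\begin{equation}\label{eq:leading}
dg=\word g+\cdots\quad(\deg g=-1),\qquad
d\tau_z=zz^*-y_z^*y_z+\cdots,
\end{equation}
where every omitted term has a smaller pattern, and the difference appears in
the first or second letter.

Each cycle in $W$, as written, has exactly one marker, namely its first arrow.
So none of its other rotations begins with a marker. The pattern of $b_z$ begins
with $ZX$, and the patterns of the other cycles begin with $ZY$. The claim now
follows case by case.
\begin{itemize}[leftmargin=1.5em]
\item In $\partial_zW_1$, every term other than $x_zp_zy_z$ begins with $Y$.
\item For $a\notin Z$, the terms of $\partial_aW_1$ that begin with a marker come
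from the cycles whose last arrow is $a$. If $a$ is ordinary, the only such term
is $r_a$. If $a=y_z$, we obtain $zx_zp_z$, together with terms from cycles
$c_\varepsilon$. The latter begin with $ZY$, since $c_\varepsilon$ has length at
least $3$.
\item For $d\rho_\varepsilon$, use \eqref{eq:rotation}. The first and last arrows
of $b_z$, or of $r_aa$, lie in a common set $E_z$. So these cycles have
coefficient $0$. The coefficient of $c_{\varepsilon'}$ is $1$ if
$\varepsilon'=\varepsilon$, and $0$ otherwise. No other term begins with a
marker.
\item In the same way, $c_\Lambda$ is the only term of $\nu_\Lambda(W_2)$ that
begins with a marker.
\item Every term of $R_z$ in \eqref{eq:tau} begins with $X$, $Y$ or $ZY$.
\end{itemize}

These strict inequalities persist after multiplication by monomials on either
side. Patterns thus give a finite filtration of each weight space by
subcomplexes. The associated graded differential $d_0$ is given by the displayed
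terms in \eqref{eq:leading}. It suffices to show that $d_0$ has no negative
cohomology.

\emph{Step 3: overlaps.}
Call the paths $\word g$ with $\deg g=-1$ \emph{tips}. They are distinct, and
none is an initial subpath of another. For the plain tips this is (M5). The tip
$\word{z^*}$ is the only one that begins with $x_z$, and $\word{y_z^*}$ is the
only one that begins with $zx_z$.

Every tip begins with an arrow of $Z\cup X$. Such an arrow occurs later in a tip
only as the second arrow of some $\word{y_z^*}$. Hence, if two distinct
occurrences of tips in a path overlap, they are the occurrences of
$\word{y_z^*}$ and $\word{z^*}$ inside one occurrence of $b_z$. In particular,
each occurrence overlaps at most one other.

The differential $d_0$ preserves $\word u$. Fix a path $p$ of $Q$, and consider
the subcomplex spanned by the monomials $u$ with $\word u=p$. By the preceding
paragraph, it is a tensor product. There is one factor
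\[
Kg\longrightarrow K\word g
\]
for each isolated occurrence of a tip in $p$, and one factor
\[
K\tau_z\longrightarrow Kzz^*\oplus Ky_z^*y_z\longrightarrow Kb_z
\]
for each occurrence of a cycle $b_z$. Both kinds of factor are acyclic. If $p$
contains no tip, the subcomplex is $Kp$, placed in degree $0$.
\end{proof}

\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{theorem:criterion}]
Each weight space of $G(W)$ is a finite-dimensional complex. Its terms do not
depend on $W$, and its matrices have entries that are integer polynomials in the
coefficients of $W$. For generic $W$, the ranks of these matrices are at least
their ranks for $W^\sharp$ over the prime field. By
Proposition~\ref{proposition:monomial}, $G(W)$ therefore has no negative
cohomology in either case of the theorem.

Lemmas~\ref{lemma:stabilization} and~\ref{lemma:filtered} now show that $W$ is
Calabi--Yau and that $\gr\Jac(Q,W)=H^0G(W)$. Hence $H_W(q)$ is the Euler
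characteristic of the path algebra $G(W)$. This equals $(\mathbf I-P(q))^{-1}$,
where $P(q)$ counts the generators with their signs and weights. By
\eqref{eq:graded},
\[
P(q)=A(q)-qA(q^{-1})^{\top}-q^2(\Delta-\mathbf I)+q\Delta,
\]
which gives \eqref{eq:hilbert}.
\end{proof}

\begin{remark}
The algebra $G(W)$ depends only on $W_1$ and $W_2$. So the theorem remains true
if the coefficients of all cycles of other weights are changed arbitrarily.
\end{remark}

\section{Consequences and examples}\label{sec:consequences}

We now construct markings. A \emph{bundle} is a nonempty set consisting of all
the arrows from one given vertex to another.

\subsection{Quivers with large multiplicities}

\begin{proof}[Proof of Theorem~\ref{theorem:thick}]
Choose a weighting by Lemma~\ref{lemma:weighting}. Adjacency in a link depends
only on bundles, so every sector is a union of bundles.

The hypothesis gives $m\geq8n^2\geq72$. Put $k=\lfloor m/(3n)\rfloor$, so that
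$k\geq m/(4n)\geq n$. From each bundle, place $k$ arrows in $Z$, place $nk$
arrows in $X$, and place the rest in $Y$. The number placed in $Y$ is at least
\[
m-(n+1)k\geq 5m/9\geq m/2+2.
\]
In each bundle, label two of the arrows in $Y$ as $y'$ and $y''$.

(M1). For every marker $z$, choose a short cycle beginning with $z$. Since
$k\geq n$, we can arrange that each adjacent pair of bundles in each link occurs
as the first and last bundle of one of these cycles. Replace the arrows after
$z$ by parallel ones to obtain the form $zx_zp_zy_z$. Fewer than $nk$ markers end
at any one vertex, and fewer than $nk$ start there. Each bundle has at least $nk$
arrows in $X$ and at least $nk$ in $Y$. So the $x_z$ can be chosen distinct, and
so can the $y_z$.

(M2). For an ordinary arrow $a$, choose a path that completes it to a short
cycle. This path has length at least $2$. Replace its arrows by parallel ones to
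get a plain path $r_a$ whose second arrow is not labelled. For the first two
arrows there are at least
\[
km/2\geq m^2/(8n)\geq nM
\]
choices, while fewer than $nM$ arrows end at $t(a)$. Thus different paths $r_a$
can be given different initial pairs of arrows.

(M3). Join $z,z'\in Z_\Lambda$ if $z$ is parallel to $z'$, or if $y_z$ is
parallel to $y_{z'}$. The resulting graph is nonempty and connected, by the
choice made in (M1) and the connectedness of $\Lambda$. Take a spanning tree.
For each edge $\varepsilon=\{z,z'\}$, the arrows $z$ and $y_{z'}$ are adjacent in
the link. Since cycles have length at least $3$, there is a plain short cycle
$c_\varepsilon$ that begins with $z$, ends with $y_{z'}$, and has its second
arrow labelled $y'$.

(M4). At the given vertex, follow a short cycle that begins in $\Lambda$, and
then one that begins in the principal sector. Replace the arrows by parallel
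ones to get a plain cycle $c_\Lambda$ whose second arrow is labelled $y''$.

(M5). The second arrow distinguishes the three families. The paths $r_a$ differ
in their first two arrows. The cycles $c_\varepsilon$ are distinct and have
equal weight, so none is an initial subpath of another. The same is true of the
cycles $c_\Lambda$.

Theorem~\ref{theorem:criterion} now applies.
\end{proof}

\subsection{Quivers with many vertices}

\begin{proposition}\label{proposition:random}
As $n\to\infty$, uniformly in $N\geq1$, almost every quiver in
$\mathcal Q(n,N)$ is strongly connected and has a marking for the constant
weighting $w=1/3$.
\end{proposition}

\begin{proof}
In a uniformly random quiver, the signed arrow numbers of the pairs of vertices
are independent and uniform on $\{-N,\ldots,N\}$. Call a bundle \emph{large} if
it has at least $N/2$ arrows. A given ordered pair of vertices carries a large
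bundle with probability at least $1/4$.

Put $\delta=10^{-5}$. Colour each unordered pair of vertices independently: $Z$
with probability $\delta$, and each of $X$ and $Y$ with probability
$(1-\delta)/2$. Give each arrow the colour of its pair. Consider the following
statements.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=2.2em]
\item For all $i\neq j$, at least four vertices $h$ have a large $Z$-bundle
$i\to h$ and a large $Y$-bundle $h\to j$.
\item For all distinct $i,j,j'$, at least $n/2000$ vertices $h$ have a large
$X$-bundle $j\to h$ and large $Y$-bundles $j'\to h$ and $h\to i$.
\item Each vertex belongs to at most $2\delta n$ pairs coloured $Z$.
\end{enumerate}
Each count is a sum of independent indicators. The probability of success is at
least $\delta/48$ in (a), at least $12^{-3}$ in (b), and equal to $\delta$ in
(c). By Chernoff's bound and a union bound, all three statements hold with
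probability $1-O(n^3e^{-\kappa n})$, where $\kappa>0$ is an absolute constant.
Assume that they hold.

By (a), the quiver is strongly connected and each arrow lies on a triangle. By
(b), any two arrows leaving a vertex have a common neighbour in its link. So each
vertex has one sector. Thus $w=1/3$ is a weighting and (M4) is vacuous.

At each vertex $i$, fix two outgoing markers $z_1,z_2$ with different targets.
Attach every outgoing marker $z\neq z_1$ to a marker $\hat z\in\{z_1,z_2\}$
whose target differs from that of $z$. This defines the tree in (M3). Also put
$\hat z_1=z_2$.

Now treat the markers $z:i\to j$ one at a time, applying (b) with
$j'=t(\hat z)$. By (c), at most $2\delta nN$ arrows leaving $j$ have already been
chosen as some $x_{z'}$. Likewise, at most $2\delta nN$ arrows entering $i$ have
been chosen as some $y_{z'}$. Together they exhaust at most $8\delta n<n/2000$
large bundles. We can therefore find $h$ as in (b) with unused arrows
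$x_z:j\to h$ and $y_z:h\to i$. Put $b_z=zx_zy_z$. If $z\neq z_1$, put
$c_{\{\hat z,z\}}=\hat z\,y\,y_z$, where $y$ is any arrow $j'\to h$. This gives
(M1) and (M3).

Finally, (a) provides at least $2N$ plain paths of length $2$ from $i$ to $j$. At
most $N$ of them are initial subpaths of cycles $c_\varepsilon$, because those
cycles end in distinct arrows $j\to i$. Assign distinct paths $r_a$, chosen among
the others, to the at most $N$ ordinary arrows $a:j\to i$. Then (M2) and (M5)
hold.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:almost-all}]
Proposition~\ref{proposition:random} and Theorem~\ref{theorem:criterion} deal
with large $n$, uniformly in $N$. It remains to fix $n$ and let $N\to\infty$.
With probability tending to $1$, every two vertices are joined by at least
$N^{2/3}$ arrows. For large $N$ we have $N^{4/3}\geq8n^2N$. Then
Theorem~\ref{theorem:thick} applies to every strongly connected component with
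more than one vertex.
\end{proof}

\begin{corollary}
Every $2$-acyclic quiver $Q$ is a full subquiver of a strongly connected
$2$-acyclic quiver on which all generic potentials are Calabi--Yau.
\end{corollary}

\begin{proof}
Fix $N\geq1$ at least as large as the multiplicities of $Q$. Disjoint sets of
$|Q_0|$ vertices span copies of $Q$ independently, each with the same positive
probability. So almost every member of $\mathcal Q(n,N)$ contains $Q$ as
$n\to\infty$. Apply Proposition~\ref{proposition:random} and
Theorem~\ref{theorem:criterion}.
\end{proof}

\section{Vertex-transitive quivers}\label{sec:transitive}

A sparse quiver may have too few short cycles to carry a marking. In this
section we work directly with $J=\Jac(Q,W)$ and its simple modules $S_i$.

\subsection{Extensions of simple modules by the Jacobian algebra}

Fix a vertex $i$. Let $a$ run over the arrows leaving $i$, and $b$ over the
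arrows entering $i$. There are elements $\gamma_{ab}$ with
$\partial_bW=\sum_aa\gamma_{ab}$ and $\partial_aW=\sum_b\gamma_{ab}b$. For a
$J$-module $L$, right multiplication gives a complex in degrees $0,\ldots,3$:
\[
C_i(L):\qquad Le_i\xrightarrow{(a)}\bigoplus_aLe_{t(a)}
\xrightarrow{(\gamma_{ab})}\bigoplus_bLe_{s(b)}\xrightarrow{(b)}Le_i.
\]
The Jacobian ideal $I$ is the sum of $\m I$ and the right ideal generated by the
cyclic derivatives, because that sum is closed. Hence
\begin{equation}\label{eq:presentation}
\bigoplus_be_{s(b)}J\xrightarrow{(\gamma_{ab})}\bigoplus_ae_{t(a)}J
\xrightarrow{(a)}e_iJ\longrightarrow S_i\longrightarrow0
\end{equation}
is exact. So is its analogue for the simple left module $S_i'$. Consequently the
cohomology groups of $C_i(L)$ are, in order,
\begin{equation}\label{eq:cohomology}
\Hom_J(S_i,L),\qquad \Ext_J^1(S_i,L),\qquad \Tor^J_1(L,S_i'),\qquad
L\otimes_JS_i'.
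\end{equation}

For finite-dimensional $J$, part (i) below reflects the Gorenstein theorem of
Keller and Reiten \cite{KellerReiten}.

\begin{lemma}\label{lemma:depth}
For every potential $W$ the following hold.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=2.4em]
\item $\Ext^2_J(L,J)=0$ for every finite-dimensional module $L$.
\item If $S_i$ embeds in $J$, then $\Ext_J^1(S_i,J)=0$.
\item If every $S_i$ embeds in $J$, then $J$ is finite-dimensional and
self-injective.
\item If $\Hom_J(S_i,J)=\Ext^1_J(S_i,J)=0$ for all $i$, then $W$ is Calabi--Yau.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to treat $L=S_i$. The second syzygy $\Omega$ in
\eqref{eq:presentation} is generated by the elements
$\omega_b=(\gamma_{ab})_a$, and $\sum_b\omega_bb=0$. So a homomorphism
$\Omega\to J$ gives a $2$-cocycle of $C_i(J)$. Since $\Tor_1^J(J,S_i')=0$, this is
a coboundary. That is, the homomorphism extends to $\bigoplus_ae_{t(a)}J$.

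(ii) For large $k$, the composite $S_i\to J\to J/\m^k$ is injective. By (i), the
induced map $\Ext^1_J(J/\m^k,J)\to\Ext_J^1(S_i,J)$ is onto. It factors through
$\Ext_J^1(J,J)=0$.

(iii) By (ii), $\Hom_J(-,J)$ is exact on finite-dimensional modules. Suppose that
$J$ is infinite-dimensional. Then some $S_i$ occurs in $\m^k/\m^{k+1}$ for
infinitely many $k$. For each such $k$, a fixed embedding $S_i\to J$ extends to
$J/\m^{k+1}$. Its image therefore lies in $\m^k$. This contradicts
$\bigcap_k\m^k=0$. Thus $J$ is finite-dimensional, and it is self-injective by
(ii).

(iv) Let $p\geq1$, and assume that $\Gamma(Q,W)$ has no cohomology in degrees
strictly between $-p$ and $0$. Sort a cocycle of degree $-p$ by last letters:
\[
\zeta=\sum_bu_bb+\sum_av_aa^*+\sum_if_i\theta_i.
\]
Then $df_i=0$ and $dv_a=\pm f_{s(a)}a$. The $f_i$ are coboundaries. For $p>2$
this follows from the assumption, and for $p=1$ they vanish. For $p=2$ their
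classes in $J$ lie in the socle, which is zero. After subtracting a coboundary
from $\zeta$, we may assume that all $f_i=0$.

If $p>1$, the $v_a$ are now cocycles of degree $1-p$, so $v_a=dv_a'$. Put
$f_i'=0$ in this case. If $p=1$, the equations
$du_b=\pm\sum_av_a\gamma_{ab}$ show that the $v_a$ define $1$-cocycles in the
complexes $C_i(J)$. Hence $v_a=f'_{s(a)}a+dv_a'$ for some $f_i'$ of degree $0$. In
both cases, subtracting $d(\sum f_i'\theta_i+\sum v_a'a^*)$ leaves a cocycle
$\sum_bu_bb$, in which each $u_b$ is a cocycle of degree $-p$.

Repeating the argument with the $u_b$ shows that $\zeta$ is a limit of
coboundaries. The coboundaries form a closed subspace, so $\zeta$ is one.
\end{proof}

\subsection{A consequence of genericity}

In this subsection $K$ has characteristic zero and $W$ is generic. We begin with
an algebraic form of Sard's theorem.

\begin{lemma}\label{lemma:sard}
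Let $F\supseteq K$ be a field, and let $\cL$ be a free $F[[\hbar]]$-module of
finite rank with an $F[[\hbar]]$-linear action of the $K$-algebra $J$. If
$\cL\m^k\subseteq\hbar\cL$ for some $k$, then $\m$ acts nilpotently on $\cL$.
\end{lemma}

\begin{proof}
Let $R(x)$ be the matrix of $x\in J$. By the hypothesis, $R$ is continuous and
the series $g=\sum_c\lambda_c\tr R(c)$ converges. For any continuous derivation
$D$ of $F[[\hbar]]$,
\[
Dg=\sum_cD(\lambda_c)\tr R(c)+\sum_a\tr\bigl(D(R(a))\,R(\partial_aW)\bigr).
\]
The last sum vanishes. Taking $D=d/d\hbar$ shows that $g$ is constant. Each
$R(c)$ is nilpotent modulo $\hbar$, so $g=0$.

Fix a cycle $c$. By algebraic independence, $F$ has a derivation that sends
$\lambda_c$ to $1$ and all other coefficients of $W$ to $0$. Apply it
coefficientwise to obtain $\tr R(c)=0$. Paths that are not closed also have
trace zero. Thus the paths of positive length span an algebra of matrices over
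$F((\hbar))$ on which the trace vanishes. In characteristic zero, such an algebra
is nilpotent.
\end{proof}

\begin{proposition}\label{proposition:some-vertex}
There is a vertex $i$ with $\Ext_J^1(S_i,J)=0$.
\end{proposition}

\begin{proof}
Suppose not. We construct a module that violates Lemma~\ref{lemma:sard}. The
coboundaries in $C_i(J)$ are closed. We can therefore choose $\ell\geq1$ such
that, for $L=J/\m^\ell$, all the maps $\Ext^1_J(S_i,J)\to\Ext^1_J(S_i,L)$ are
nonzero. Put $r=\dim_KL$.

We claim that for each $y\in J\setminus\m^\ell$ there are a path $p$ of positive
length and a homomorphism $f:\m^\ell\to J$ with
\[
yp\in\m^\ell,\qquad f(yp)\notin\m^\ell.
\]
Take a longest path $p'$, possibly trivial, with $x=yp'\notin\m^\ell$. The class
of $x$ spans a simple submodule $S_i$ of $L$. By Lemma~\ref{lemma:depth}(i), the
composite
\[
\Hom_J(\m^\ell,J)\longrightarrow\Ext^1_J(L,J)\longrightarrow\Ext_J^1(S_i,J)
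\]
is onto. Up to sign, it sends $f$ to the class of the cocycle $(f(xa))_a$. By the
choice of $\ell$, there are $f$ and $a$ with $f(xa)\notin\m^\ell$. The claim holds
with $p=p'a$.

Starting from $y_0=1$, apply the claim $r$ times. We obtain paths $p_k$,
homomorphisms $f_k$, and elements $y_k=f_k(y_{k-1}p_k)\notin\m^\ell$ for
$1\leq k\leq r$.

Let $F$ be the field of rational functions over $K$ in variables $\xi_{kj}$, where
$1\leq k\leq r$ and $j\in\mathbb Z/r\mathbb Z$. Let $\varphi$ be the automorphism
$\xi_{kj}\mapsto\xi_{k,j+1}$. Let $\cO=F[[T;\varphi]]$ be the skew power series
ring, with $T\xi=\varphi(\xi)T$, and put $U_k=\xi_{k0}T$. The products
\begin{equation}\label{eq:independent}
U_{k_1}\cdots U_{k_r}=\xi_{k_1,0}\,\xi_{k_2,1}\cdots\xi_{k_r,r-1}\,T^r
\end{equation}
are linearly independent over $K$. Using $T$-adically completed tensor products,
define $\cL$ as the cokernel of the map of $\cO$-$J$-bimodules
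\[
\cO\mathbin{\widehat\otimes}_K\m^\ell\longrightarrow
\cO\mathbin{\widehat\otimes}_KJ,\qquad
1\otimes y\longmapsto1\otimes y-\sum_kU_k\otimes f_k(y).
\]
Modulo $T$, this map is the inclusion. So a $K$-linear projection
$\pi:J\to\m^\ell$ identifies $\cL$ with the free left module $\cO\otimes_KL$.
Under this identification, the class of $1\otimes y$ is
\begin{equation}\label{eq:normal-form}
\sum_{j\geq0}\ \sum_{k_1,\ldots,k_j}U_{k_1}\cdots U_{k_j}\otimes
\overline{f_{k_j}\pi\cdots f_{k_1}\pi(y)},
\end{equation}
where the bar denotes the class in $L$. In particular
$\cL\m^\ell\subseteq T\cL$.

The ring $\cO$ is free of finite rank over its central subring
$F^\varphi[[T^r]]$. By Lemma~\ref{lemma:sard}, $\m$ acts nilpotently on $\cL$.
After extending scalars to the skew field $F((T;\varphi))$, the module $\cL$
becomes a vector space of dimension $r$. Hence $\cL\m^r=0$.

Now put $y=p_1\cdots p_r\in\m^r$ in \eqref{eq:normal-form}. The term indexed by
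$(1,2,\ldots,r)$ is $U_1\cdots U_r\otimes\overline{y_r}$, which is nonzero. By the
independence of the products \eqref{eq:independent}, it cannot cancel. This
contradicts $\cL\m^r=0$.
\end{proof}

\subsection{Proof of the dichotomy}

It remains to exclude finite-dimensional algebras in valency at least three.
For $d\geq4$, the next lemma is \cite[Proposition~5.1]{ChangTang}. The number
$D$ in the proof is a version of Watanabe's Dilworth number \cite{Watanabe}.

\begin{lemma}\label{lemma:regular}
Suppose that each vertex of $Q$ has $d$ incoming and $d$ outgoing arrows, with
$d\geq3$. Then $J$ is infinite-dimensional for every potential.
\end{lemma}

\begin{proof}
Suppose that $J$ is finite-dimensional. Choose a right ideal $\mathfrak a$ for
which the socle of $L=J/\mathfrak a$ has the largest possible dimension $D$. Put
$h^p=\sum_i\dim_KH^pC_i(L)$. Regularity gives $h^0-h^1+h^2-h^3=0$.

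By \eqref{eq:cohomology}, we have $h^0=D$ and $h^3\geq1$. We also have
$h^2\leq\dim_K\mathfrak a/\mathfrak a\m\leq D$, since $\mathfrak a/\mathfrak a\m$
lies in the socle of $J/\mathfrak a\m$. For $S=J/\m$, consider the exact sequence
\[
\Hom_J(S,L/\soc L)\longrightarrow\Ext_J^1(S,\soc L)
\longrightarrow\Ext^1_J(S,L).
\]
Its first term has dimension at most $D$, and its second has dimension $dD$. So
$h^1\geq(d-1)D$. Altogether $0\leq(3-d)D-1$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:transitive}]
Let $g$ be an automorphism of $Q$. Since $K$ is algebraically closed, the
permutation $\lambda_c\mapsto\lambda_{gc}$ of the coefficients extends to a field
automorphism $\sigma$ of $K$. The $\sigma$-semilinear automorphism of
$\widehat{KQ}$ induced by $g$ fixes $W$ up to rotation of cycles. It therefore
gives a ring automorphism of $J$ that permutes the simple modules as $g$ permutes
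the vertices.

By transitivity, the vanishing of $\Hom_J(S_i,J)$ does not depend on $i$, and
neither does the vanishing of $\Ext^1_J(S_i,J)$.
Proposition~\ref{proposition:some-vertex} now gives $\Ext_J^1(S_i,J)=0$ for all
$i$. If the groups $\Hom_J(S_i,J)$ are nonzero, Lemma~\ref{lemma:depth}(iii) gives
case (i). If they vanish, Lemma~\ref{lemma:depth}(iv) gives case (ii). A
vertex-transitive quiver is regular, so the last assertion follows from
Lemma~\ref{lemma:regular}.
\end{proof}

\begin{remark}
These results do not classify the quivers whose generic potentials are
Calabi--Yau. In particular, we do not know whether every $d$-regular quiver with
$d\geq3$ has this property when no symmetry is assumed.
\end{remark}

\end{document}
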